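\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}_{\theta}}
\newcommand{\E}{\mathbb{E}_{\theta}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\mass}{v_{\xi}(t; x_0)}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Moment asymptotics for a perturbed lattice potential]
{A short proof of the moment asymptotics for the parabolic Anderson problem
with a perturbed lattice potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the variational formula of Fukushima and Ueki
for the expected total mass in the parabolic Anderson problem with a perturbed
lattice potential. One partition of unity takes the place of the enlargement of
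obstacles, and all dimensions are treated together. When the single site
potential has the critical decay $|x|^{-d-2}$, the original statement needs a
correction at the boundary of the box. The corrected formula is proved, and the
correction is shown to be necessary.
\end{abstract}
\maketitle

%%% Introduction %%%
\section{Introduction}
This paper revisits the main theorem of Fukushima and Ueki~\cite{FU11}. Its
subject is the parabolic Anderson problem
\begin{equation}
 \partial_t v=\frac12\Delta v-V_{\xi}v \quad\text{on }(0,\infty)\times\R^d,
 \qquad v(0,\cdot)=\delta_{x_0},
\end{equation}
in which the potential
\begin{equation}
 V_{\xi}(x)=\sum_{q\in\Z^d}u(x-q-\xi_q)
\end{equation}
is generated by independent, identically distributed displacements $\xi_q$ of
the lattice sites. If $(B_s)_{s\ge0}$ denotes Brownian motion, started at $x$
under $P_x$, the total mass of the solution is
\begin{equation}
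 \mass=E_{x_0}\biggl[\exp\biggl\{-\int_0^tV_{\xi}(B_s)\,ds\biggr\}\biggr].
\end{equation}
We determine the leading term of $\log\E[\mass]$ in Theorem~\ref{main}. For
background on such moment asymptotics, see the survey~\cite{GK05}.

\subsection{Basic assumptions}
Our setting is that of Theorem~1.2 in~\cite{FU11}. (i) The function $u\ge0$ is
in the Kato class $K_d$, that is, $\sup_xE_x[\int_0^hu(B_s)ds]\to0$ as
$h\downarrow0$, and
\begin{equation}
 u(x)=C_0|x|^{-\alpha}(1+o(1))\qquad(|x|\to\infty)
\end{equation}
with $C_0>0$ and $\alpha\ge d+2$. (ii) The displacements take values in $\Z^d$,
and for some $\theta>0$,
\begin{equation}
 \P(\xi_q=p)=Z^{-1}\exp(-|p|^{\theta}),\qquad p\in\Z^d,
\end{equation}
where $Z=\sum_{p\in\Z^d}\exp(-|p|^{\theta})$.

\subsection{Motivation}
The order of $\log\E[\mass]$ was found in~\cite{FU10}, as was its leading term
for $d=1$ and $\alpha>3$. The other cases with $\alpha\ge d+2$ are the subject
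of~\cite{FU11}. To recall the result, put $\mu=2(\alpha-2)/(d(\alpha-d))$ and
\begin{equation*}
 (r,\gamma(r))=
 \begin{cases}
  \bigl(t^{1/(3+\theta)},\,1\bigr) & (d=1,\ \alpha=3),\\[3pt]
  \bigl(t^{1/(4+\theta)}(\log t)^{\theta/(8+2\theta)},\,
   \sqrt{(4+\theta)\log r}\,\bigr) & (d=2,\ \alpha>4),\\[3pt]
  \bigl(t^{1/(d+2+\mu\theta)},\,r^{1-\mu}\bigr)
   & (d\ge3\text{ or }(d,\alpha)=(2,4)).
 \end{cases}
\end{equation*}
Let $\Lambda_t=[-t/2,t/2]^d$ and $\Omega_t=(\Z^d)^{\Lambda_t\cap\Z^d}$. For
$\zeta\in\Omega_t$ and a cube $\Lambda$, let $\lambda^r_{\zeta}(\Lambda)$ be the
lowest Dirichlet eigenvalue in $\Lambda$ of
\begin{equation}
 -\frac12\Delta+\sum_{q\in\Lambda_t\cap\Z^d}r^2u(r\,\cdot-q-\zeta_q).
 \label{operator}
\end{equation}
Theorem~1.2 of~\cite{FU11} states that, as $t\to\infty$,
\begin{equation}
\begin{split}
 &\log\E[\mass]\\
 &\quad=-(1+o(1))\,tr^{-2}\inf_{\zeta\in\Omega_t}
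 \Biggl\{\lambda^r_{\zeta}(\Lambda_{t/r})+\gamma(r)^{\theta}
 \sum_{q\in\Lambda_t\cap\Z^d}r^{-d}\Bigl|\frac{\zeta_q}{r}\Bigr|^{\theta}\Biggr\}.
\end{split}\label{formula}
\end{equation}

The proof in~\cite{FU11} rests on Sznitman's method of enlargement of
obstacles~\cite{Szn98}, as adapted to perturbed lattices by
Fukushima~\cite{Fuk09}. It needs a spectral control theorem, a volume estimate
for the complement of the density set, a count of lattice animals, the sharp
orders from~\cite{FU10}, and a separate argument for $d=1$. Our purpose is to
give a proof that uses none of these.

\subsection{Main result}
In \eqref{operator}, the sites outside $\Lambda_t$ are deleted. One can instead
leave them undisplaced. Let $\bar\lambda^r_{\zeta}(\Lambda)$ be the eigenvalue
obtained in that way, by summing over all $q\in\Z^d$ in \eqref{operator} with
$\zeta_q=0$ for $q\notin\Lambda_t$.

\begin{thm}\label{main}
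Let either $(d,\alpha)=(1,3)$, or $d\ge2$ and $\alpha\ge d+2$. The following
hold uniformly in $x_0\in\R^d$.
\begin{enumerate}
\item If $\alpha>d+2$, then \eqref{formula} holds as stated.
\item In all cases, including $\alpha=d+2$, \eqref{formula} holds with
$\bar\lambda^r_{\zeta}$ in place of $\lambda^r_{\zeta}$.
\end{enumerate}
\end{thm}

For $\alpha=d+2$ this differs from the statement in~\cite{FU11}, and the
difference cannot be removed.

\begin{prop}\label{critical}
If $\alpha=d+2$, then \eqref{formula} with $\lambda^r_{\zeta}$ is false, for
every $d\ge1$ and all $u$ and $\theta$ as above.
\end{prop}

The reason is that a configuration concentrated near $\partial\Lambda_t$ profits
from the deleted sites at no cost, and for $\alpha=d+2$ this profit is of leading
order. The issue concerns only the last step of~\cite[Subsection~2.4]{FU11},
where a configuration is extended by zero outside $\Lambda_t$. That extension
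changes the potential, and it leads to statement~(ii).

The idea of our proof is as follows. Confining the eigenvalue problem to a box of
side $L$ changes the exponent by $O(tL^{-2})$, and so does ignoring the sites far
from that box. Summing over the displacements of the remaining sites changes it
by $O(L^d\log t)$. For $L\approx t^{1/(d+2)}$ both errors are
$O(t^{d/(d+2)}\log t)$, while a crude estimate shows that the exponent itself is
larger by a power of $t$. Theorem~\ref{main} is proved in Section~\ref{proof}.
Proposition~\ref{critical}, which is not needed for it, is proved in
Section~\ref{boundary}.

%%% Proof of the main theorem %%%
\section{Proof of Theorem \ref{main}}\label{proof}
G\"artner and K\"onig~\cite[Proposition~1]{GK00} used a partition of unity to
compare the principal eigenvalue in a large box with those in small boxes;
see~\cite{BK01} for a lattice version. Our proof is built on this device. That
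the entropy of the displacements in a small region is negligible against their
cost is also the basis of the counting arguments in~\cite{Fuk09,FU11}. The point
here is that one cube is already a small enough region.

\subsection{Localization to a small box}
Throughout, $t$ is large, and $c,C$ are positive constants that depend only on
$d,\theta,u$ and may vary between occurrences. We write $e_1$ for the first unit
vector and $g_s(x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$. For $A\subset\R^d$, set
$$
 V^A_{\zeta}(x)=\sum_{q\in A\cap\Z^d}u(x-q-\zeta_q),\qquad
 S_A(\zeta)=\sum_{q\in A\cap\Z^d}|\zeta_q|^{\theta}.
$$
Fix $R_0\ge1$ such that $C_0/2\le|x|^{\alpha}u(x)\le2C_0$ for $|x|\ge R_0$. For
$x\in\R^d$ and $R\ge R_0$, we then have
\begin{equation}
 \sum_{p\in\Z^d:\,|x-p|\ge R}u(x-p)\le CR^{d-\alpha}\le CR^{-2}.\label{tail}
\end{equation}

For a potential $U\ge0$ and a cube $\Lambda$, put
$$
 \En_U(f)=\int\Bigl(\frac12|\nabla f|^2+Uf^2\Bigr)dx,\qquad
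 \lambda(U,\Lambda)=\inf_{f\in H^1_0(\Lambda),\ \|f\|_2=1}\En_U(f).
$$
Here $H_0^1(\Lambda)$ refers to the interior of $\Lambda$, and its elements are
extended by zero. We use the Feynman--Kac formula in the following standard form
(see~\cite[Chapters~1 and~3]{Szn98}). If $U1_{\Lambda}\in K_d$ and $\tau$ is the
exit time from the interior of $\Lambda$, then
\begin{equation}
 T_sf(x)=E_x\Bigl[e^{-\int_0^sU(B_h)dh}f(B_s):s<\tau\Bigr]\label{FK}
\end{equation}
is the self-adjoint semigroup on $L^2(\Lambda)$ associated with $\En_U$. The norm
of $T_s$ is $e^{-s\lambda(U,\Lambda)}$, and $\lambda(U,\Lambda)$ is an eigenvalue
of $-\Delta/2+U$ with a nonnegative eigenfunction. This applies almost surely to
$U=V_{\xi}$. Indeed, by the Borel--Cantelli lemma $|\xi_q|\le|q|/2$ for all but
finitely many $q$, so on $\Lambda$ the potential is a finite sum of translates of
$u$ plus a bounded function.

If $(\chi_j)$ is a locally finite family of Lipschitz functions with
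$\sum_j\chi_j^2=1$, then $\sum_j\chi_j\nabla\chi_j=0$, and expanding the squares
gives
\begin{equation}
 \sum_j\En_U(\chi_jf)=\En_U(f)+\frac12\int\sum_j|\nabla\chi_j|^2f^2\,dx.
 \label{IMS}
\end{equation}
This is the IMS localization formula (see e.g.~\cite{Sim83}).

Let $L$ be the smallest even integer with $L\ge t^{1/(d+2)}$, so that
$tL^{-2}\le L^d$. We shall compare everything with the local problem
\begin{equation}
 J=J(t)=\min_{\zeta\in\Omega_{4L}}
 \bigl\{t\lambda(V^{\Lambda_{4L}}_{\zeta},\Lambda_L)+S_{\Lambda_{4L}}(\zeta)\bigr\}.
 \label{J}
\end{equation}
The minimum exists because the sublevel sets of $S_{\Lambda_{4L}}$ are finite.
Fix a minimizer $\zeta^*$, put $W=V^{\Lambda_{4L}}_{\zeta^*}$ and
$\lambda^*=\lambda(W,\Lambda_L)\le J/t$, and let $\phi\ge0$ be the corresponding
eigenfunction with $\|\phi\|_2=1$. By \eqref{FK}, for every $s>0$,
\begin{equation}
 \phi\le e^{s\lambda^*}g_s*\phi\quad\text{a.e.}\label{smooth}
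\end{equation}
In particular, $\phi$ is bounded.

\begin{lem}\label{localize}
For every $\zeta\in(\Z^d)^{\Z^d}$ there is a site $z\in\Lambda_{2t}\cap\Z^d$ such
that
$$
 J\le t\lambda(V_{\zeta},\Lambda_t)+S_{z+\Lambda_{4L}}(\zeta)+CL^d.
$$
\end{lem}

\begin{proof}
For $z\in(L/2)\Z^d$, let $\chi_z(x)=\prod_{i=1}^d\cos(\pi(x_i-z_i)/L)$ on
$z+\Lambda_L$ and $\chi_z=0$ elsewhere. Then $\sum_z\chi_z^2=1$ and
$\sum_z|\nabla\chi_z|^2=d\pi^2L^{-2}$ a.e. If $f\in H^1_0(\Lambda_t)$, then
$\chi_zf$ lies in $H^1_0(z+\Lambda_L)$ and vanishes unless $z\in\Lambda_{2t}$.
Since $\sum_z\|\chi_zf\|_2^2=\|f\|_2^2$, formula \eqref{IMS} gives
$$
 \min_{z\in\Lambda_{2t}\cap\Z^d}\lambda(V_{\zeta},z+\Lambda_L)
 \le\lambda(V_{\zeta},\Lambda_t)+\frac{d\pi^2}{2L^2}.
$$
Take a minimizing $z$. Deleting the sites outside $z+\Lambda_{4L}$ can only lower
the eigenvalue on the left, so the lemma follows by inserting
$(\zeta_{z+q})_{q\in\Lambda_{4L}\cap\Z^d}$ in \eqref{J}.
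\end{proof}

The next lemma shows that errors of order $L^d\log t$ are harmless. The use of
$\|\phi\|_{\infty}$ in its proof follows~\cite[Section~2.2]{Fuk09}.

\begin{lem}\label{size}
There is $\delta>0$ such that
$$
 ct^{d/(d+2)+\delta}\le J\le Ct^{(d+\theta)/(d+2+\theta)}.
$$
In particular, $L^d\log t=o(J)$ and $J=o(t)$.
\end{lem}

\begin{proof}
Let $m=\lceil t^{1/(d+2+\theta)}\rceil\le L$. Take $\zeta_q=3me_1$ for
$q\in\Lambda_{2m}$ and $\zeta_q=0$ otherwise. All the points $q+\zeta_q$ lie
outside $\Lambda_{2m}$, and at most two share a position. By \eqref{tail}, the
potential is at most $Cm^{-2}$ on $\Lambda_m$. Hence
$J\le C(tm^{-2}+m^{d+\theta})$, which is the upper bound.

For the lower bound, let $k\in[R_0,L/4]$ be an integer. Consider a cube
$Q=a+[0,k)^d$, $a\in\Z^d$, that meets $\Lambda_L$, and its translate
$Q'=Q+3ke_1\subset\Lambda_{4L}$. Then
\begin{equation}
 S_{Q'}(\zeta^*)\le k^{d+\theta}/2\quad\Longrightarrow\quad
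 V^{Q'}_{\zeta^*}\ge ck^{d-\alpha}\ \text{ on }Q.\label{good}
\end{equation}
Indeed, under this hypothesis at least half of the $k^d$ sites $q\in Q'$ have
$|\zeta^*_q|\le k$, and these satisfy $k\le|x-q-\zeta_q^*|\le(4+\sqrt d)k$ for
all $x\in Q$.

Among such cubes with $a\in k\Z^d$, at most $2Jk^{-d-\theta}$ violate the
hypothesis of \eqref{good}. Let $D_k$ be their union. Since
$W\ge ck^{d-\alpha}$ on $\Lambda_L\setminus D_k$ and $\int W\phi^2dx\le J/t$,
\begin{equation}
 1=\int\phi^2dx\le Ck^{\alpha-d}\frac Jt+\int_{D_k}\phi^2dx.\label{split}
\end{equation}
We have $|D_k|\le2Jk^{-\theta}$. Also, \eqref{smooth} with $s=t/J$ and the
Cauchy--Schwarz inequality give $\|\phi\|_{\infty}^2\le C(J/t)^{d/2}$. One of the
two terms on the right of \eqref{split} is at least $1/2$, and therefore
$$
 J\ge c\min\bigl\{tk^{d-\alpha},\ t^{d/(d+2)}k^{2\theta/(d+2)}\bigr\}.
$$
The choice $k=\lfloor L^{1/(\alpha-d)}\rfloor\le\sqrt L$ gives the lower bound.
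\end{proof}

\subsection{Proof of a modified statement}
We first prove the asymptotics with the local problem \eqref{J} in place of the
infimum in \eqref{formula}.

\begin{thm}\label{local}
For all large $t$ and all $x_0\in\R^d$,
$$
 -J-CL^d\le\log\E[\mass]\le-J+CL^d\log t.
$$
\end{thm}

\begin{proof}
The function $x_0\mapsto\E[\mass]$ is $\Z^d$-periodic. For the upper bound we may
thus take $x_0\in\Lambda_1$, and then the Brownian motion reaches
$\partial\Lambda_t$ by time $t$ with probability at most $e^{-ct}$. Let $T_s$ be
the semigroup \eqref{FK} for $V_{\xi}$ in $\Lambda_t$. Since
$T_t1(x_0)\le\|g_1\|_2\|T_{t-1}1\|_2$, we have
$$
 \mass\le t^{d/2}e^{-(t-1)\lambda(V_{\xi},\Lambda_t)}+e^{-ct}.
$$
Put $\beta=1-1/t$. By Lemma~\ref{localize},
$$
 e^{-(t-1)\lambda(V_{\xi},\Lambda_t)}
 \le e^{-\beta J+CL^d}\sum_{z\in\Lambda_{2t}\cap\Z^d}
 \exp\{\beta S_{z+\Lambda_{4L}}(\xi)\}.
$$
By independence, each term of the sum has expectation
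$$
 \biggl(\frac1Z\sum_{p\in\Z^d}e^{-|p|^{\theta}/t}\biggr)^{(4L+1)^d}
 \le(Ct^{d/\theta})^{(4L+1)^d}\le e^{CL^d\log t}.
$$
As $J=o(t)$, we have $\beta J\ge J-1$ and $e^{-ct}\le e^{-J}$. This proves the
upper bound.

For the lower bound we prescribe the nearby displacements and restrict the
distant ones, as in~\cite[Subsection~2.2]{FU11}. Let $G$ be the event that
$\xi_q=\zeta^*_q$ for all $q\in\Lambda_{4L}$ and $|\xi_q|\le|q|_{\infty}/4$ for
all other $q$. The product $\prod_{q\in\Z^d}\P(|\xi_q|\le|q|_{\infty}/4)$ is
positive, because its factors are positive and
$\sum_q\P(|\xi_q|>|q|_{\infty}/4)<\infty$. Hence
\begin{equation}
 \P(G)\ge\exp\{-S_{\Lambda_{4L}}(\zeta^*)-CL^d\}.\label{probG}
\end{equation}
On $G$ we have $|x-q-\xi_q|\ge|q|_{\infty}/4$ for $x\in\Lambda_{2L}$ and
$q\notin\Lambda_{4L}$, so that
\begin{equation}
 V_{\xi}\le W+CL^{-2}\quad\text{on }\Lambda_{2L}.\label{onG}
\end{equation}

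We next choose a good starting point. Let $\psi=\phi/\|\phi\|_{\infty}$. Since
$\lambda^*\le1$, \eqref{smooth} provides $y\in\Lambda_L$ with
$g_{1/2}*\psi(y)\ge1/2$. Take $x\in x_0+\Z^d$ with $|x-y|^2\le d$; this point
does not depend on $\xi$. From $|w-x|^2/2\le|w-y|^2+d$ we get
$g_1(w-x)\ge2^{-d/2}e^{-d}g_{1/2}(w-y)$ for all $w$. Thus
$E_x[\psi(B_1)]\ge2c_1$ for some $c_1=c_1(d)>0$.

The Kato condition and the Markov property give
$\sup_wE_w[\int_0^1u(B_s)ds]<\infty$, and hence
$E_x[\int_0^1W(B_s)ds]\le CL^d$. Moreover, the distance from $x$ to
$\Lambda_{2L}^c$ is at least $L/2-\sqrt d$. By Markov's inequality, there is
therefore a constant $C_1$ such that, for large $t$, the event
$$
 F=\biggl\{B_s\in\Lambda_{2L}\text{ for all }s\le1,\quad
 \int_0^1W(B_s)\,ds\le C_1L^d\biggr\}
$$
satisfies $P_x(F^c)\le c_1$. As $\psi\le1$, this yields
$E_x[\psi(B_1):F]\ge c_1$.

Now let $T^*_s$ be the semigroup \eqref{FK} for $W$ in $\Lambda_L$, so that
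$T_s^*\psi=e^{-s\lambda^*}\psi$. Keep only the paths in $F$ that stay in
$\Lambda_L$ during $[1,t]$. On $G$, \eqref{onG} and the Markov property at
time~$1$ give
$$
 v_{\xi}(t;x)\ge e^{-CtL^{-2}-C_1L^d}E_x[T^*_{t-1}\psi(B_1):F]
 \ge c_1e^{-t\lambda^*-CL^d}.
$$
Since $\E[\mass]=\E[v_{\xi}(t;x)]$ and
$t\lambda^*+S_{\Lambda_{4L}}(\zeta^*)=J$, the lower bound follows from
\eqref{probG}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $\zeta\in\Omega_t$, let $\bar\zeta$ be its extension by zero to $\Z^d$, and
define
\begin{align*}
 I&=\inf_{\zeta\in\Omega_t}
 \bigl\{t\lambda(V^{\Lambda_t}_{\zeta},\Lambda_t)+S_{\Lambda_t}(\zeta)\bigr\},\\
 \bar I&=\inf_{\zeta\in\Omega_t}
 \bigl\{t\lambda(V_{\bar\zeta},\Lambda_t)+S_{\Lambda_t}(\zeta)\bigr\}.
\end{align*}
By scaling,
$\lambda^r_{\zeta}(\Lambda_{t/r})=r^2\lambda(V^{\Lambda_t}_{\zeta},\Lambda_t)$ and
$\bar\lambda^r_{\zeta}(\Lambda_{t/r})=r^2\lambda(V_{\bar\zeta},\Lambda_t)$. The
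coefficient of $S_{\Lambda_t}(\zeta)$ in \eqref{formula} is
$tr^{-d-2-\theta}\gamma(r)^{\theta}$. It equals $1$, except for $d=2$ and
$\alpha>4$, where it equals $((4+\theta)\log r/\log t)^{\theta/2}=1+o(1)$. Thus
the right-hand side of \eqref{formula} is $-(1+o(1))I$, and with
$\bar\lambda^r_{\zeta}$ it is $-(1+o(1))\bar I$. The left-hand side is
$-(1+o(1))J$ by Theorem~\ref{local} and Lemma~\ref{size}. It remains to compare
$I$ and $\bar I$ with $J$.

Extending $\zeta^*$ by zero raises the potential on $\Lambda_L$ by at most
$CL^{-2}$, by \eqref{tail}. Hence
\begin{equation}
 I\le\bar I\le J+CL^d.\label{compare}
\end{equation}
Lemma~\ref{localize}, applied to $\bar\zeta$, gives $J\le\bar I+CL^d$. This
proves (ii), and in fact the sharper estimate
$$
 \log\E[\mass]=-\bar I+O(t^{d/(d+2)}\log t).
$$

For (i), let $\alpha>d+2$ and fix an integer $k\ge R_0$. This time we extend
$\zeta\in\Omega_t$ by pushing the outer sites away:
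$$
 \zeta_q=k(\operatorname{sgn}q_1,\dots,\operatorname{sgn}q_d)
 \quad\text{for }q\notin\Lambda_t.
$$
These sites are sent to distinct lattice points outside $\Lambda_{t+2k}$. Let
$\rho(x)=t/2-|x|_{\infty}$. By \eqref{tail}, in the interior of $\Lambda_t$ we
have
$$
 V_{\zeta}-V^{\Lambda_t}_{\zeta}\le C(\rho+k)^{d-\alpha}
 \le Ck^{d+2-\alpha}\rho^{-2}.
$$
Recall Hardy's inequality: $\int_0^bs^{-2}h(s)^2ds\le4\int_0^bh'(s)^2ds$ for
$h\in H^1(0,b)$ with $h(0)=0$. Since $\rho(x)^{-2}\le\sum_i(t/2-|x_i|)^{-2}$,
applying it in each coordinate gives
$\int\rho^{-2}f^2dx\le4\int|\nabla f|^2dx$ for $f\in H^1_0(\Lambda_t)$.
Consequently,
$$
 \lambda(V_{\zeta},\Lambda_t)
 \le(1+Ck^{d+2-\alpha})\lambda(V^{\Lambda_t}_{\zeta},\Lambda_t).
$$
We also have $S_{z+\Lambda_{4L}}(\zeta)\le S_{\Lambda_t}(\zeta)+Ck^{\theta}L^d$
for every $z$. Lemma~\ref{localize} now yields
$$
 J\le(1+Ck^{d+2-\alpha})I+Ck^{\theta}L^d.
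$$
Divide by $J$, let $t\to\infty$ and then $k\to\infty$. Together with
\eqref{compare}, this shows that $I/J\to1$, which proves (i). \qed

%%% Critical case %%%
\section{Boundary effect in the critical case}\label{boundary}
In this section $\alpha=d+2$, so that $r=t^{1/(d+2+\theta)}=o(L)$ and
$J\le Cr^{d+\theta}=Ctr^{-2}$. We cut the optimal configuration along a
hyperplane and move the cut to a face of $\Lambda_t$.

\begin{proof}[Proof of Proposition \ref{critical}]
We saw above that \eqref{formula} is equivalent to $I/J\to1$. We shall prove
\begin{equation}
 \limsup_{t\to\infty}I/J<1.\label{gap}
\end{equation}

We first locate a fixed fraction of the mass of $\phi^2$. In \eqref{split}, take
$k=\lfloor\eta r\rfloor$, with a constant $\eta\in(0,1)$ so small that the first
term on the right is at most $1/2$. The set $D_k$ consists of at most
$2Jk^{-d-\theta}\le C$ cubes, so the integral of $\phi^2$ over one of them, say
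$a+[0,k)^d$, is at least $c$. Fix a constant $M\ge1$ with
$J\le(Mr)^{d+\theta}/2$. For every integer $m\in[Mr,L/4]$, we can apply
\eqref{good} to $Q=a+[0,m)^d$ and $Q'=Q+3me_1$, and we obtain
\begin{equation}
 \int_QV^{Q'}_{\zeta^*}\phi^2\,dx\ge c_2m^{-2}\label{gain}
\end{equation}
with $c_2>0$ independent of $m$ and $t$.

Next we choose where to cut. Fix an integer $n\ge\pi^2/(4c_2)$. For large $t$,
the $n$ numbers $m=2^j\lceil Mr\rceil$, $1\le j\le n$, lie in $[Mr,L/4]$, and the
corresponding slabs $\{a_1+m<x_1<a_1+2m\}$ are disjoint. Choose one of these $m$
for which the integral of $\phi^2$ over the slab is at most $1/n$. Let
$\vartheta(x_1)$ be $0$ to the left of this slab, $\pi/2$ to its right, and
linear in between. Put $f=\phi\cos\vartheta$. Then $f=\phi$ on $Q$ and
$0<\|f\|_2\le1$. We apply \eqref{IMS} to the pair $\cos\vartheta,\sin\vartheta$
and use $\En_W(\phi\sin\vartheta)\ge\lambda^*\|\phi\sin\vartheta\|_2^2$. This
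gives
$$
 \En_W(f)\le\lambda^*\|f\|_2^2+\frac{\pi^2}{8nm^2}
 \le\lambda^*\|f\|_2^2+\frac{c_2}{2m^2}.
$$
The set $A=\{q\in\Lambda_{4L}\cap\Z^d:q_1\le a_1+2m\}$ is disjoint from $Q'$.
Hence, by \eqref{gain} and $m\le Cr$,
\begin{equation}
 \En_{V^A_{\zeta^*}}(f)\le\lambda^*\|f\|_2^2-\frac{c_2}{2m^2}
 \le(\lambda^*-cr^{-2})\|f\|_2^2.\label{cut}
\end{equation}

Finally, let $z=(\lfloor t/2\rfloor-a_1-2m)e_1$. Since $L=o(t)$, the lattice
sites in $\Lambda_t\cap(z+\Lambda_{4L})$ are exactly those of $z+A$, and
$f(\cdot-z)\in H^1_0(\Lambda_t)$. Define $\zeta\in\Omega_t$ by
$\zeta_{z+q}=\zeta^*_q$ for $q\in A$, and by zero at the other sites. By
\eqref{tail}, these other sites contribute at most $CL^{-2}$ to the potential on
$z+\Lambda_L$, which contains the support of $f(\cdot-z)$. With $f(\cdot-z)$ as a
test function, \eqref{cut} yields
$$
 I\le t(\lambda^*-cr^{-2}+CL^{-2})+S_{\Lambda_{4L}}(\zeta^*)
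 \le J-ctr^{-2}+CL^d.
$$
Since $J\le Ctr^{-2}$ and $L^d=o(J)$, this proves \eqref{gap}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK01}
M.~Biskup and W.~K\"onig.
\newblock Long-time tails in the parabolic {A}nderson model with bounded
potential.
\newblock {\em Ann. Probab.}, 29(2):636--682, 2001.

\bibitem{Fuk09}
R.~Fukushima.
\newblock Brownian survival and {L}ifshitz tail in perturbed lattice disorder.
\newblock {\em J. Funct. Anal.}, 256(9):2867--2893, 2009.

\bibitem{FU10}
R.~Fukushima and N.~Ueki.
\newblock Classical and quantum behavior of the integrated density of states
for a randomly perturbed lattice.
\newblock {\em Ann. Henri Poincar\'e}, 11:1053--1083, 2010.

\bibitem{FU11}
R.~Fukushima and N.~Ueki.
\newblock Moment asymptotics for the parabolic {A}nderson problem with a
perturbed lattice potential.
\newblock arXiv:1012.2507, 2010. Statements and numbering refer to this version.

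\bibitem{GK00}
J.~G\"artner and W.~K\"onig.
\newblock Moment asymptotics for the continuous parabolic {A}nderson model.
\newblock {\em Ann. Appl. Probab.}, 10(1):192--217, 2000.

\bibitem{GK05}
J.~G\"artner and W.~K\"onig.
\newblock The parabolic {A}nderson model.
\newblock In {\em Interacting stochastic systems}, pages 153--179. Springer,
Berlin, 2005.

\bibitem{Sim83}
B.~Simon.
\newblock Semiclassical analysis of low lying eigenvalues. {I}.
{N}on-degenerate minima: asymptotic expansions.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. A}, 38(3):295--308, 1983.

\bibitem{Szn98}
A.-S. Sznitman.
\newblock {\em Brownian motion, obstacles and random media}.
\newblock Springer Monographs in Mathematics. Springer-Verlag, Berlin, 1998.

\end{thebibliography}
\end{document}
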